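\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylemma}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem*{myrmk}{Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\fI}{\mathfrak I}
\newcommand{\bcore}[1]{\mathrm{core}_*(#1)}
\newcommand{\dmin}{d_{\min}}

\title{Sharp bounds on the degree and the length of equations\\ for elements in a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a subgroup of rank $r$ of a free group, and let $g$ be an element that satisfies a non-trivial equation with coefficients in $H$. Let $\dmin$ be the least degree of such an equation, and let $L$ be the total number of edges in the Stallings graphs of $H$ and $\gen g$. Ascari proved that some equation of degree $\dmin$ has length at most $16L^2\dmin$, and later that $\dmin$ is bounded by a polynomial whose degree depends on $r$.

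We improve the first bound to $16L^2+8L\dmin$, and we show that both terms are needed. We prove that $\dmin\le\binom{2L}{2r}$, and that for every $r\ge2$ the worst case is $(\Theta(L/r))^{2r}$, with absolute implied constants. For fixed $r\ge 2$, it follows that the shortest equation of minimum degree has length $\Theta(L^{2r+1})$ in the worst case.

The same arguments determine how long the inverse of an automorphism of a free group of rank $N\ge3$ can be, answering a question of Ladra, Silva and Ventura. They also show that the best constant in the Handel--Mosher comparison between the stretch factors of a fully irreducible outer automorphism and of its inverse is $2N-2$.
\end{abstract}

\section{Introduction}

Any $r+1$ polynomials in $r$ variables over a field are algebraically dependent. A classical theorem of Perron makes this quantitative: if the polynomials have degree at most $L$, then they satisfy a relation of degree at most $L^r$. We find the corresponding bound for dependence in free groups. The right exponent turns out to be $2r$.

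Let $F_n$ be the free group with basis $a_1,\dots,a_n$, and write $\ol y=y^{-1}$. Fix a subgroup $H\le F_n$ of finite rank $r$. The elements of $H*\gen x$ are called \textbf{equations}, and the \textbf{degree} of an equation counts the letters $x,\ol x$ that survive cyclic reduction. For $g\in F_n$, the \textbf{ideal} $\fI_g$ is the kernel of the homomorphism $H*\gen x\to F_n$ that fixes $H$ and sends $x$ to $g$. Following Rosenmann and Ventura \cite{RV}, we say that $g$ \textbf{depends} on $H$ if $\fI_g\neq1$. We then write $\dmin$ for the least degree of a non-trivial element of $\fI_g$. We always assume that $g$ depends on $H$ and that $g\ne1$, so that $r\ge1$.

Let $G$ be the wedge of the pointed Stallings graphs of $H$ and of $\gen g$, and let $L$ be its number of edges. Thus $L$ is at most the total length of $g$ and of any set of generators for $H$. An equation is represented by a unique reduced closed path at the basepoint of $G$, and the \textbf{length} of the equation is the length of that path.

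\medskip

Rosenmann and Ventura asked whether an equation of degree $\dmin$ can be found algorithmically. Ascari showed that it can, by reducing the problem to a finite search.

\begin{mythm}[{\cite[Theorem 4.3]{A1}}]\label{old}
Some non-trivial equation in $\fI_g$ has degree $\dmin$ and length at most $16L^2\dmin$.
\end{mythm}

In \cite{A2} he gave a polynomial-time algorithm for $\dmin$. He also proved that $\dmin\le 2K_{r+1}\ell^{M_{r+1}}$, where $\ell$ bounds the lengths of $g$ and of the elements of a basis of $H$. The constants $K_{r+1},M_{r+1}$ come from \cite{LSV}, where their existence is deduced from the geometry of Outer space. That bound is sharp in the sense that $\dmin$ can be exponential in $r$, as an example in \cite{A2} shows, but it does not identify the exponent. We improve both of these results to bounds of the optimal order.

\begin{introthm}[See Theorem \ref{degreebound}]\label{introdegree}
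The ideal $\fI_g$ is generated, as a normal subgroup, by equations of degree at most $\binom{2L}{2r}$. In particular
$$\dmin\le\binom{2L}{2r}\le\Big(\frac{3L}{r}\Big)^{2r}.$$
\end{introthm}

The proof is in Section \ref{SectionDegree}. We have to control how much a loop can grow when a chain of Stallings foldings is undone. We mark $r+1$ points that meet every cycle at every stage of the chain, and we glue them together, obtaining graphs of rank $2r+1$. For these graphs, a certain sum over the connected spanning subgraphs of rank one cannot increase under folding. Each such subgraph omits $2r$ edges, which explains the exponent.

\begin{introthm}[See Theorem \ref{lengthbound}]\label{introlength}
Some non-trivial equation in $\fI_g$ has degree $\dmin$ and length at most
$$16L^2+8L(\dmin-1)\le16L\binom{2L}{2r}.$$
\end{introthm}

This is proved in Section \ref{SectionLength}. As in \cite{A1}, we study the cancellations in a shortest equation of minimum degree. The new step is to assemble its cancelling subpaths into other equations. Minimality of the degree then forces an auxiliary graph to have large girth, and hence few edges.

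\medskip

Section \ref{SectionExamples} contains the matching examples. In the first one $\dmin=2$, and all equations of that degree have length at least quadratic in $L$. The second one is the following.

\begin{introthm}[See Theorem \ref{lowerbound}]\label{introlower}
There is an absolute constant $C$ such that, for all $r\ge2$ and $k\ge1$, there are a subgroup $H\le F_r$ of rank $r$ and an element $g$ depending on $H$ with the following properties:

(i) $rk\le L\le Crk$.

(ii) $\dmin\ge k^{2r}\ge\big(L/(Cr)\big)^{2r}$.

(iii) Every equation of degree $d$ has length at least $Ld/C$.
\end{introthm}

So the bound $(3L/r)^{2r}$ is optimal up to the constant $3$, and neither term in the first bound of Theorem \ref{introlength} can be replaced by one of lower order. For fixed $r\ge2$, the worst cases for the degree and for the length are $\Theta(L^{2r})$ and $\Theta(L^{2r+1})$. The restriction on $r$ is necessary: if $r=1$, then $g$ commutes with $H$ and $\dmin\le2$.

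\medskip

In Section \ref{SectionAut} we turn to automorphisms. The norm $\|\varphi\|$ of an automorphism of $F_N$ is the sum of the lengths of the images of the basis elements. The norm of an outer automorphism is the least norm of a representative. Let $\alpha_N(m)$ be the largest norm of the inverse of an automorphism of norm at most $m$, and define $\beta_N(m)$ likewise for outer automorphisms. Ladra, Silva and Ventura \cite{LSV} proved that $\alpha_2$ is quadratic and $\beta_2$ is linear. For $N\ge3$ they gave lower bounds of degrees $N$ and $N-1$ respectively, proved that $\beta_N$ is polynomially bounded, and asked for the exact growth.

\begin{introthm}[See Theorem \ref{gap}]
For every fixed $N\ge3$ we have $\alpha_N(m)=\Theta(m^{2N-1})$ and $\beta_N(m)=\Theta(m^{2N-2})$.
\end{introthm}

Write $\lambda(\Phi)$ for the stretch factor of an outer automorphism $\Phi$. Handel and Mosher \cite{HM} proved that, for fully irreducible $\Phi$, the ratio $\log\lambda(\Phi)/\log\lambda(\Phi^{-1})$ is bounded in terms of $N$. Dowdall, Kapovich and Leininger \cite{DKL} showed that no bound works for all $N$. We find the best bound.

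\begin{introthm}[See Theorem \ref{stretch}]
For $N\ge3$, the supremum of $\log\lambda(\Phi)/\log\lambda(\Phi^{-1})$ over all fully irreducible $\Phi\in\mathrm{Out}(F_N)$ is $2N-2$.
\end{introthm}

\section{Preliminaries and notations}

Graphs may have loops and multiple edges, and they are finite unless they are introduced as covering spaces. The \textbf{rank} of a connected graph is $1-\chi$, where $\chi$ is its Euler characteristic. A subgraph is \textbf{spanning} if it contains all the vertices. Paths are edge paths. A \textbf{cycle} is an embedded circle, possibly of length $1$ or $2$. A closed path is \textbf{essential} if it is not nullhomotopic; every non-empty reduced closed path is essential. Crossings of an edge are counted regardless of direction.

Let $e_1,e_2$ be distinct edges, oriented so that they start at the same vertex $v$, and let $v_1,v_2$ be their terminal vertices. Identifying $e_1$ with $e_2$ is a \textbf{folding}. The folding is \textbf{rank-preserving} if $v_1\ne v_2$, in which case it is a homotopy equivalence. Otherwise it lowers the rank by one.

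\subsection{Equations as paths}

In a labeled graph each edge carries an orientation and one of the letters $a_1,\dots,a_n$, so every path has a \textbf{label} in $F_n$. Only edges that read the same letter are folded together. If no folding is possible, the graph is \textbf{folded}, and its reduced paths read reduced words. We write $\bcore H$ for the pointed Stallings graph of $H$, which is folded; see \cite{St}.

The graph $G=\bcore H\vee\bcore{\gen g}$ has rank $r+1$, and it has $L$ edges and $L-r$ vertices. We identify $\pi_1(G,*)$ with $H*\gen x$, so that $\fI_g$ consists of the classes of closed paths with trivial label. Fix an edge $e_g$ on the unique cycle of $\bcore{\gen g}$. For a path $\sigma$ in $G$, let $\deg\sigma$ be the number of times it crosses $e_g$.

The next two facts are from \cite[Sections 3 and 4.1]{A1}. We include the short proofs.

\begin{mylemma}\label{deg}
Let $\sigma$ be a closed path in $G$ that is freely homotopic to the equation $w$. Then $\deg\sigma$ is at least the degree of $w$, with equality if $\sigma$ is cyclically reduced. In particular, an essential closed path $\sigma$ with trivial label has $\deg\sigma\ge\dmin$.
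\end{mylemma}
\begin{proof}
Choose a maximal tree that avoids $e_g$. The edges outside it give a basis of $\pi_1(G,*)$, made of a basis of $H$ and of the element $x^{\pm1}$, which corresponds to $e_g$. A closed path spells a word in this basis, and the word is cyclically reduced if the path is.
\end{proof}

\begin{myprop}\label{bigons}
There is a composition of rank-preserving foldings $p:G\to G'$ such that $p_*(\fI_g)$ is normally generated by closed paths of the form $e\ol{e'}$, with $e,e'$ distinct edges.
\end{myprop}
\begin{proof}
Perform rank-preserving foldings as long as possible. In the resulting graph $G'$, oriented edges with the same initial vertex and the same letter have the same terminal vertex. Identifying each family of such parallel edges gives a folded graph, whose fundamental group injects into $F_n$. On fundamental groups, this identification is the quotient by the closed paths $e\ol{e'}$ with $e,e'$ in the same family.
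\end{proof}

\section{The degree of an equation and Stallings folding}\label{SectionDegree}

Labels play no role in the first two subsections.

\subsection{Spanning subgraphs of rank one}

For a connected pointed graph $(\Delta,*)$, let $\mathcal U(\Delta)$ be the set of its connected spanning subgraphs of rank one. For $U\in\mathcal U(\Delta)$, let $c_U\in\pi_1(\Delta,*)$ be a generator of $\pi_1(U,*)\cong\mathbb Z$. A \textbf{length function} on a group is a non-negative function $\mu$ with $\mu(\ol y)=\mu(y)$ and $\mu(yz)\le\mu(y)+\mu(z)$.

\begin{mydef}
For a length function $\mu$ on $\pi_1(\Delta,*)$, set $S(\Delta)=\sum_{U\in\mathcal U(\Delta)}\mu(c_U)$.
\end{mydef}

\begin{mylemma}\label{monotone}
Suppose that every cycle of $\Delta$ passes through $*$. Let $q:\Delta\to\Delta'$ be a rank-preserving folding, and use $q_*$ to transport $\mu$ to $\pi_1(\Delta',q(*))$. Then $S(\Delta')\le S(\Delta)$.
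\end{mylemma}
\begin{proof}
Let $q$ identify the edges $e_1,e_2$, which go from $v$ to $v_1\neq v_2$, and call their image $e$. To each $U'\in\mathcal U(\Delta')$ we assign one or two elements $U$ of $\mathcal U(\Delta)$, so that the values $\mu(c_U)$ add up to at least $\mu(c_{U'})$.

If $U'$ contains $e$, we assign $U=q^{-1}(U')$. The restriction $U\to U'$ is a rank-preserving folding. Hence $U\in\mathcal U(\Delta)$ and $q_*(c_U)=c_{U'}^{\pm1}$.

Suppose that $U'$ does not contain $e$, and let $W=q^{-1}(U')$. This is a spanning subgraph, and $U'$ is obtained from it by identifying the vertices $v_1$ and $v_2$. So $\chi(W)=1$, and every component of $W$ contains $v_1$ or $v_2$. There are two cases.

(a) \emph{$W$ is connected.} Then $W$ is a tree, and we write $[u,u']$ for its reduced paths. We assign both $U_1=W\cup e_1$ and $U_2=W\cup e_2$. We may take $c_{U_i}=[*,v]\,e_i\,[v_i,*]$, so that
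$$c_{U_1}^{-1}c_{U_2}=[*,v_1]\,\ol e_1e_2\,[v_2,*].$$
The image of this element is represented by $q([*,v_1])\,q([v_2,*])$, which generates $\pi_1(U',q(*))$. Therefore $\mu(c_{U'})\le\mu(c_{U_1})+\mu(c_{U_2})$.

(b) \emph{$W$ has two components.} One is a tree, and the other, $W_0$, has rank one. The cycle of $W_0$ passes through $*$ by hypothesis, so $*\in W_0$. Since $v_1$ and $v_2$ lie in different components, one of the edges $e_i$ joins the two components. We assign $U=W\cup e_i$. Both $U$ and $U'$ are obtained from $W_0$ by attaching a tree at one vertex. So their fundamental groups are both carried by $(W_0,*)$, and $q_*(c_U)=c_{U'}^{\pm1}$.

In every case, $q$ maps the edges omitted by an assigned subgraph bijectively onto the edges omitted by $U'$. Hence no subgraph is assigned to two different $U'$. Summing over $U'$ proves the lemma.
\end{proof}

\begin{myrmk}
The sum $S$ is modeled on the expansion of minors in the matrix-tree theorem, and the lemma plays the part of Cramer's rule. A different potential function was used by Algom-Kfir and Bestvina \cite{AB} to control the asymmetry of Outer space.
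\end{myrmk}

\subsection{Undoing a chain of foldings}

We need the hypothesis of Lemma \ref{monotone} to hold along a whole chain. We arrange this by pulling back a maximal tree from the last graph.

\begin{mylemma}\label{trees}
Let $q:\Gamma\to\Gamma'$ be a rank-preserving folding of connected graphs, and let $T'$ be a maximal tree of $\Gamma'$. Then $\Gamma$ has a maximal tree $T$ such that $q$ maps the edges outside $T$ bijectively onto the edges outside $T'$.
\end{mylemma}
\begin{proof}
We keep the notation $e_1,e_2,v_1,v_2,e$. If $T'$ contains $e$, take $T=q^{-1}(T')$. Otherwise $q^{-1}(T')$ has Euler characteristic $2$, and each of its components contains $v_1$ or $v_2$. It is thus a disjoint union of two trees, one through $v_1$ and one through $v_2$. Add the edge $e_i$ that joins them.
\end{proof}

\begin{myprop}\label{unfolding}
Let $\Gamma$ be a connected graph of rank $N\ge1$ with $L$ edges, and let $p:\Gamma\to\Gamma'$ be a composition of rank-preserving foldings. Let $\sigma$ be a non-empty reduced closed path in $\Gamma$.

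(i) Suppose that $\sigma$ is cyclically reduced, and that the cyclic reduction of $p\circ\sigma$ crosses each edge at most $m$ times. Then $\sigma$ crosses each edge at most $m\binom{2L}{2N-2}$ times.

(ii) Suppose that the reduction of $p\circ\sigma$ crosses each edge at most $m$ times. Then $\sigma$ crosses each edge at most $m\binom{2L}{2N-1}$ times.
\end{myprop}
\begin{proof}
Say that $p$ consists of $s$ foldings. Choose a maximal tree of $\Gamma'$, and pull it back along the chain by Lemma \ref{trees}. Now subdivide every edge of every graph at its midpoint. Each folding splits into two rank-preserving foldings: the first identifies two midpoints, and the second identifies two original vertices. We get a chain
$$\Gamma^0\to\Gamma^1\to\dots\to\Gamma^{2s},$$
where $\Gamma^0$ and $\Gamma^{2s}$ are the subdivisions of $\Gamma$ and $\Gamma'$.

For even $j$, let $P^j\subseteq\Gamma^j$ consist of the midpoints of the $N$ edges outside the chosen tree. For odd $j$, let $P^j$ be the image of $P^{j-1}$. Each folding maps $P^j$ bijectively onto $P^{j+1}$.

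We claim that $P^j$ meets every essential closed path in $\Gamma^j$. This is clear for even $j$. For odd $j$, the homotopy equivalence $\Gamma^j\to\Gamma^{j+1}$ identifies no midpoint with another vertex. So $P^j$ is the full preimage of $P^{j+1}$, and the claim follows from the even case.

In case (ii), we enlarge each $P^j$ by adding the image of the initial vertex of $\sigma$. This vertex is not a midpoint, so the maps $P^j\to P^{j+1}$ are still bijections. Thus $|P^j|=N$ in case (i), and $|P^j|=N+1$ in case (ii).

Let $\Delta^j$ be obtained from $\Gamma^j$ by identifying all of $P^j$ to one vertex $*$. By the claim, every cycle of $\Delta^j$ passes through $*$. The two vertices identified by $\Gamma^j\to\Gamma^{j+1}$ do not both lie in $P^j$, so we get induced rank-preserving foldings $\Delta^j\to\Delta^{j+1}$.

Fix an edge $\epsilon$ of $\Gamma^0$, and view it as an edge of $\Delta^0$. For $y\in\pi_1(\Delta^0,*)$, let $\mu(y)$ be the number of times the reduced path representing $y$ crosses $\epsilon$. This is a length function, and we transport it along the chain. For $U\in\mathcal U(\Delta^0)$, the element $c_U$ is represented by a cycle through $*$, so $\mu(c_U)\le1$. Since $\Delta^0$ has rank $N+|P^0|-1$, each $U$ omits exactly $N+|P^0|-2$ of its $2L$ edges. Lemma \ref{monotone} gives
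\begin{equation}\label{Sbound}
S(\Delta^{2s})\le S(\Delta^0)\le\binom{2L}{N+|P^0|-2}.
\end{equation}

Let $\sigma'$ be the cyclic reduction of $p\circ\sigma$ in case (i), and its reduction in case (ii). After a rotation in case (i), $\sigma'$ starts at a point of $P^{2s}$. Cut $\sigma'$ at all its visits to $P^{2s}$. Each piece is reduced, and its interior vertices are distinct, because they lie in the forest spanned by the vertices outside $P^{2s}$. So each piece projects to a cycle of $\Delta^{2s}$ through $*$. Such a cycle extends to some $U\in\mathcal U(\Delta^{2s})$, and it represents $c_U^{\pm1}$. Different cycles give different subgraphs $U$. A given cycle arises from at most $m$ pieces, because $\sigma'$ crosses each edge at most $m$ times. Hence
$$\mu([\sigma'])\le m\,S(\Delta^{2s}).$$

Finally, let $\sigma''$ be the reduced closed path in $\Gamma^0$, based at the corresponding point of $P^0$, whose image is homotopic to $\sigma'$ relative to the endpoints. Its projection to $\Delta^0$ is still reduced, so $\sigma''$ crosses $\epsilon$ exactly $\mu([\sigma'])$ times. In case (i), $\sigma$ is a rotation of the cyclic reduction of $\sigma''$. In case (ii), $\sigma=\sigma''$. Both statements now follow from \eqref{Sbound}.
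\end{proof}

\subsection{Generators of bounded degree}

\begin{mythm}\label{degreebound}
The ideal $\fI_g$ is normally generated by equations of degree at most $\binom{2L}{2r}$. In particular $\dmin\le\binom{2L}{2r}\le(3L/r)^{2r}$.
\end{mythm}
\begin{proof}
Take $p:G\to G'$ from Proposition \ref{bigons}. For each normal generator $e\ol{e'}$, let $\sigma$ be a cyclically reduced closed path in $G$ whose image is freely homotopic to it. These paths normally generate $\fI_g$. Proposition \ref{unfolding}(i), with $N=r+1$ and $m=1$, gives $\deg\sigma\le\binom{2L}{2r}$, and Lemma \ref{deg} applies. The last inequality is the usual estimate $\binom ab\le(3a/b)^b$.
\end{proof}

Let $D_g$ be the set of the degrees of the non-trivial equations in $\fI_g$. By \cite[Section 5.4]{A1}, $D_g$ differs by a finite set from $\mathbb N$ or from $2\mathbb N$. We can now bound this finite set.

\begin{mycor}
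The set $D_g$ contains every even number $d\ge2\binom{2L}{2r}$. If it contains an odd number, then it contains every integer $d\ge3\binom{2L}{2r}$.
\end{mycor}
\begin{proof}
It is shown in \cite[Section 5.4]{A1} that $d,d'\in D_g$ implies $d+d'+2j\in D_g$ for all $j\ge0$. Taking $d=d'=\dmin$ gives the first statement. The parity of the degree is a homomorphism. So if $D_g$ contains an odd number, one of the generators in Theorem \ref{degreebound} has odd degree $d_0$. Then $2d_0\in D_g$, and so $3d_0+2j\in D_g$ for all $j\ge0$.
\end{proof}

\section{The length of an equation of minimum degree}\label{SectionLength}

This section is devoted to the following improvement of Theorem \ref{old}.

\begin{mythm}\label{lengthbound}
Some non-trivial equation in $\fI_g$ has degree $\dmin$ and length at most $16L^2+8L(\dmin-1)$. This number is at most $16L\binom{2L}{2r}$.
\end{mythm}

Write $d=\dmin$. Among the essential closed paths in $G$ with trivial label and with $\deg\le d$, let $\sigma$ be a shortest one, and let $l$ be its length. Then $\sigma$ is cyclically reduced, and $\deg\sigma=d$ by Lemma \ref{deg}. The graphs $\bcore H$ and $\bcore{\gen g}$ are folded, so $\sigma$ is contained in neither of them. We may therefore assume that it starts at $*$. It represents an equation of degree $d$ and length $l$.

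\subsection{Arches}

Let $y_i\in F_n$ be the label of the first $i$ edges of $\sigma$. We have $y_0=y_l=1$ and $|y_{i+1}|=|y_i|\pm1$.

\begin{mydef}
An \textbf{arch} is a subpath of $\sigma$, between times $i<j$, such that $|y_i|=|y_j|<|y_t|$ for all $i<t<j$. Its \textbf{height} is $\max_{i<t<j}|y_t|-|y_i|$. We write $n_h$ for the number of arches of height $h$.
\end{mydef}

Along an arch, $y_{i+1}$ is a prefix of $y_t$ for $i<t<j$. Hence $y_{j-1}=y_{i+1}$ and $y_j=y_i$. So an arch has trivial label, and its first and last edges read inverse letters. Each step at which $|y_i|$ increases begins exactly one arch, and thus
\begin{equation}\label{total}
l=2\sum_{h\ge1}n_h.
\end{equation}
The time intervals of two arches are nested or have disjoint interiors. An arch properly contained in another has smaller height, so arches of equal height do not overlap. An arch of height $h\ge2$ contains one of height $h-1$. In particular $n_1\ge n_2\ge\cdots$.

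The next lemma restates two arguments of \cite[Section 4]{A1}: the count of innermost cancellations, and the parallel cancellation move.

\begin{mylemma}\label{crude}
We have $n_1\le2d$, and $n_h=0$ for $h>2L^2$.
\end{mylemma}
\begin{proof}
An arch of height $1$ consists of two consecutive edges that read inverse letters. Since $\sigma$ is reduced, one of them lies in $\bcore H$ and the other in $\bcore{\gen g}$. Every non-empty maximal subpath of $\sigma$ in $\bcore{\gen g}$ crosses $e_g$. So there are at most $d$ such subpaths, each with two ends, and $n_1\le2d$.

There are at most $2L$ choices for the first oriented edge of an arch, and then at most $L$ for the last one. An arch of height greater than $2L^2$ gives a chain of more than $2L^2$ nested arches, two of which have the same first edge and the same last edge. Replace the outer one by the inner one. The new closed path is non-empty and reduced, has trivial label and $\deg\le d$, and is shorter than $\sigma$. This is a contradiction.
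\end{proof}

\subsection{Assembling arches into equations}

\begin{myprop}\label{girth}
If $n_h\ge1$, then there is a graph with at most $L$ vertices and exactly $h$ edges in which every cycle has length at least $n_h$.
\end{myprop}
\begin{proof}
The arches of height $h$ do not overlap, so one of them, $\tau_h$, has $\deg\tau_h\le d/n_h$. Inside it choose arches $\tau_{h-1},\dots,\tau_1$ of heights $h-1,\dots,1$. Then $\deg\tau_i\le d/n_h$ for every $i$. Let $\Theta$ be the graph with the same vertices as $G$ and with $h$ edges, the $i$-th of which joins the endpoints of $\tau_i$.

A cycle of length $m$ in $\Theta$ gives a closed path
$$\tau=\tau_{i_1}^{\pm1}\cdots\tau_{i_m}^{\pm1}$$
in $G$, where $i_1,\dots,i_m$ are distinct. It has trivial label, and $\deg\tau\le md/n_h$. We show that $\tau$ is essential. Lemma \ref{deg} then gives $d\le md/n_h$, which is the required inequality.

Let $X$ be the covering space of $G$ with vertex set $V(G)\times F_n$, in which an edge from $u$ to $u'$ with label $a$ lifts to edges from $(u,y)$ to $(u',ya)$. Call $|y|$ the level of the vertex $(u,y)$. By minimality, no proper non-empty subpath of $\sigma$ is closed and has trivial label. So the lifts of $\sigma$ to $X$ are cycles, and a lift of an arch crosses no edge twice.

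The lift of $\tau_i^{\pm1}$ that starts at level $0$ also ends at level $0$, and its highest level is $i$. Hence the lift of $\tau$ that starts at level $0$ is closed, and it is a concatenation of such lifts. Let $i$ be the largest of $i_1,\dots,i_m$, and take an edge of the lift of $\tau_i^{\pm1}$ with an endpoint at level $i$. The other factors do not reach that level, so the lift of $\tau$ crosses this edge exactly once. Therefore the lift is essential in $X$, and $\tau$ is essential in $G$.
\end{proof}

We combine this with a form of the classical Moore bound.

\begin{mylemma}\label{moore}
Let $j\ge1$. A graph with at most $L$ vertices and no cycle of length at most $2j$ has at most $2L+L^2/2^{j-1}$ edges.
\end{mylemma}
\begin{proof}
Put $t=\lceil L^{1/j}\rceil$, and suppose that there are more than $tL$ edges. Repeatedly deleting vertices of valence at most $t$ leaves a non-empty subgraph in which all valences exceed $t$. From one of its vertices there are more than $t^j\ge L$ reduced paths of length $j$. Two of them have the same endpoint, which gives a cycle of length at most $2j$. So there are at most $tL$ edges.

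If $L^{1/j}\le2$, then $t\le2$. Otherwise $L^{1/j}=L/(L^{1/j})^{j-1}\le L/2^{j-1}$. In both cases $t\le2+L/2^{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lengthbound}]
Let $k_m$ be the number of heights $h$ with $n_h\ge m$. Since the sequence $n_h$ is non-increasing, these heights are $1,\dots,k_m$. By Lemma \ref{crude} we have $k_2\le k_1\le2L^2$, and $k_m=0$ for $m>2d$.

Let $j\ge1$. If $k_{2j+1}>0$, apply Proposition \ref{girth} with $h=k_{2j+1}$, and then Lemma \ref{moore}. In any case we get
$$k_{2j+2}\le k_{2j+1}\le2L+L^2/2^{j-1}.$$
By \eqref{total},
$$\frac l2=\sum_{m=1}^{2d}k_m\le4L^2+2\sum_{j=1}^{d-1}\Big(2L+\frac{L^2}{2^{j-1}}\Big)\le8L^2+4L(d-1).$$
This is the first statement. The second follows from Theorem \ref{degreebound} and from $2L\le\binom{2L}{2r}$, which holds because $0<r<L$.
\end{proof}

\section{Examples}\label{SectionExamples}

\subsection{Long equations of degree two}

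In $F_2=\gen{a,b}$, let $H=\gen{a^p,\,ba^{p+1}\ol b}$ and $g=b$, where $p\ge1$. Here $L=2p+3$. The elements $z_i=b^ia\ol b{}^i$ freely generate a free group, and we have $H=\gen{z_0^p,z_1^{p+1}}$ and $bH\ol b=\gen{z_1^p,z_2^{p+1}}$. Therefore $H\cap bH\ol b=\gen{z_1^{p(p+1)}}$.

The exponent sum of $b$ vanishes on $H$, so the exponent sum of $x$ vanishes on $\fI_g$. Hence a non-trivial equation of degree at most $2$ is conjugate to $xh\ol xh'$ with $h,h'\in H\setminus\{1\}$. It lies in $\fI_g$ exactly when $h$ is a power of $a^{p(p+1)}$ and $h'=b\ol h\,\ol b$. So $\dmin=2$, and every equation of degree $2$ in $\fI_g$ has length at least $2p(p+1)=(L-1)(L-3)/2$.

\subsection{A short basis with a long inverse}\label{SubsectionBasis}

Let $N\ge3$, let $F_N$ have basis $b_1,\dots,b_N$, and fix $k\ge1$ and $K=k+1$. Define
\begin{align*}
c_1&=b_1,\\
c_i&=u_ib_i\ol u_i,\quad\text{where }u_i=(b_1b_{i-1})^K,&&\text{for }3\le i\le N,\\
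c_2&=u_2b_2\ol u_2,\quad\text{where }u_2=c_N^K,\\
h_i&=c_i\,c_{i-1}^{-K}&&\text{for }2\le i\le N.
\end{align*}
The last line is a triangular substitution, of the kind used in \cite{LSV} to obtain the exponent $N-1$. The conjugations double the exponent. They cost little, because a conjugator is not repeated when one takes powers. Indeed, for $1\le m\le K$ we have $|c_i^m|\le5K$ if $i\ne2$, and hence $|c_2^m|\le11K$. Thus
\begin{equation}\label{short}
|h_i|\le22K\qquad\text{for }2\le i\le N.
\end{equation}

We count the occurrences of a word in a cyclically reduced word $w$ by their starting positions, reading $w$ periodically. For $w\in F_N$, let $M(w)$ be the number of occurrences of $(b_Nb_1b_N)^{\pm1}$ in the cyclic reduction of $w$.

\begin{mylemma}\label{substitution}
Let $B\cup\{y\}$ be a basis of a free group, and define $y'$ by $y=\alpha y'\beta$, with $\alpha,\beta\in\gen B$. When an element is rewritten in the basis $B\cup\{y'\}$, the letters $y^{\pm1}$ of its old cyclic reduction correspond bijectively to the letters $y'^{\pm1}$ of the new one. An occurrence of $(yty)^{\pm1}$, with $t\in\gen B$, becomes an occurrence of $(y't'y')^{\pm1}$, where $t'$ is the reduced form of $\beta t\alpha$.
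\end{mylemma}
\begin{proof}
The element of $\gen B$ between two cyclically consecutive letters $y^{\pm1}$ of opposite signs is non-trivial, and it is replaced by a conjugate. So no letter $y'^{\pm1}$ cancels, and all reductions take place between consecutive letters of this kind.
\end{proof}

\begin{myprop}\label{growth}
The elements $c_1,h_2,\dots,h_N$ form a basis of $F_N$. In this basis, the cyclic reduction of any $w\in F_N$ contains at least $k^{2N-2}M(w)$ occurrences of $c_1^{\pm2}$.
\end{myprop}
\begin{proof}
We change one basis element at a time, applying Lemma \ref{substitution} at each step. Words and their inverses are counted together.

For $i=N,N-1,\dots,3$, in this order, substitute $b_i=\ol u_ic_iu_i$. At this stage $b_1$ and $b_{i-1}$ are still in the basis. Each occurrence of $b_ib_1b_i$ becomes
$$c_i\,(b_1b_{i-1})^K\,b_1\,(b_1b_{i-1})^{-K}\,c_i.$$
This word is reduced, and it contains $2k$ occurrences of $(b_{i-1}b_1b_{i-1})^{\pm1}$.

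Next substitute $b_2=c_N^{-K}c_2c_N^K$. This is allowed because $N\ge3$, so that $c_N$ is already in the basis. Each occurrence of $b_2b_1b_2$ becomes $c_2\,c_N^Kb_1c_N^{-K}\,c_2$, which contains $2k$ occurrences of $c_N^{\pm2}$. The basis is now $c_1,\dots,c_N$.

Finally, for $i=N,N-1,\dots,2$, substitute $c_i=h_ic_{i-1}^K$. Each occurrence of $c_i^2$ becomes $h_ic_{i-1}^Kh_i$, which contains $k$ occurrences of $c_{i-1}^2$.

At every step, the new occurrences lie between two consecutive copies of the new letter. Different old occurrences therefore produce different new ones. There are $2N-2$ steps, and each multiplies the count by at least $k$.
\end{proof}

\subsection{An ideal with no equation of small degree}

A lower bound on $\dmin$ has to cover every equation in the ideal. We therefore compose the basis above with a homomorphism whose kernel has $M\ge1$ on all its non-trivial elements.

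Let $r\ge2$ and $N=r+1$, and view $F_r$ as the free group on $b_1,b_3,\dots,b_N$. Let $\pi:F_N\to F_r$ fix these letters and send $b_2$ to the word
$$W=b_1b_N\,b_1b_N^2\cdots b_1b_N^{30},$$
which has length $495$.

\begin{mylemma}\label{kernel}
Every non-trivial $w\in\ker\pi$ has $M(w)\ge1$.
\end{mylemma}
\begin{proof}
The kernel is the normal closure of $\rho=\ol b_2W$, which has length $496$. Each of the words $\ol b_2$ and $b_1b_N^jb_1$, for $j\geq1$, occurs at most once in the cyclic word $\rho$, and does not occur in $\ol\rho$. So a piece, in the sense of small cancellation theory, contains no $b_2^{\pm1}$ and at most one $b_1^{\pm1}$. Its length is at most $61<496/6$, and condition $C'(1/6)$ holds.

By Greendlinger's lemma \cite[Theorem V.4.4]{LS}, under this condition every non-trivial reduced word in the normal closure contains more than half of a cyclic permutation of $\rho^{\pm1}$. So the cyclic reduction of $w$ contains a subword of $W^{\pm1}$ of length at least $124$. Such a subword has a letter $b_1^{\pm1}$ in its interior, and hence contains $(b_Nb_1b_N)^{\pm1}$.
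\end{proof}

\begin{mythm}\label{lowerbound}
Let $H=\gen{\pi(h_2),\dots,\pi(h_N)}$ and $g=\pi(c_1h_3^r)$. Then $H$ has rank $r$ and $g$ depends on $H$. Moreover:

(i) $rk\le L\le50000\,rk$.

(ii) $\dmin\ge k^{2r}$.

(iii) Every equation of degree $d$ has length at least $rkd$.
\end{mythm}
\begin{proof}
Put $x=c_1h_3^r$, so that $x,h_2,\dots,h_N$ is a basis of $F_N$. Let $w\in\ker\pi$ be non-trivial. By Lemma \ref{kernel}, Proposition \ref{growth} and Lemma \ref{substitution}, its cyclic reduction in this basis contains at least $k^{2N-2}=k^{2r}$ letters $x^{\pm1}$. In particular $\pi$ is injective on $\gen{h_2,\dots,h_N}$, and $H$ has rank $r$. This identifies $F_N$ with $H*\gen x$, and the non-trivial subgroup $\ker\pi$ with $\fI_g$. So $g$ depends on $H$, and (ii) holds.

By \eqref{short}, the total length of $x,h_2,\dots,h_N$ is at most $44Kr+1\le90kr$. Hence $L\le495\cdot90\,rk\le50000\,rk$.

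The total exponent sums of $\pi(c_1),\pi(c_2),\pi(c_3)$ are $1,495,1$. So that of $g$ is $1+r(1-495K)$, which has absolute value at least $rk$. The cycle of $\bcore{\gen g}$ therefore has at least $rk$ edges, and this completes (i). Any of these edges can serve as $e_g$ in Lemma \ref{deg}, which gives (iii).
\end{proof}

\begin{myrmk}
Embed $F_r$ in $F_2=\gen{a,b}$ by sending its basis to the elements $b^ia\ol b{}^i$, for $1\le i\le r$. This preserves $\fI_g$ and total exponent sums, and it multiplies word lengths by at most $2r+1$. So for fixed $r\ge2$, the orders $L^{2r}$ and $L^{2r+1}$ are attained in every non-abelian free group.
\end{myrmk}

\section{Inverses of automorphisms}\label{SectionAut}

Let $N\ge3$. With the notation of Section \ref{SubsectionBasis}, let $\varphi_k$ be the automorphism of $F_N$ that sends $b_1,b_2,\dots,b_N$ to $c_1,h_2,\dots,h_N$. By \eqref{short} we have $\|\varphi_k\|\le22NK$. Proposition \ref{growth} says that
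\begin{equation}\label{squares}
\text{the cyclic reduction of $\varphi_k^{-1}(w)$ contains at least $k^{2N-2}M(w)$ occurrences of $b_1^{\pm2}$.}
\end{equation}

\begin{mythm}\label{gap}
For fixed $N\ge3$ we have $\alpha_N(m)=\Theta(m^{2N-1})$ and $\beta_N(m)=\Theta(m^{2N-2})$.
\end{mythm}
\begin{proof}
Suppose that $\|\varphi\|\le m$, and let $\Gamma$ be a wedge of $N$ circles reading $\varphi(b_1),\dots,\varphi(b_N)$. It has at most $m$ edges. Since $\varphi$ is surjective, $\Gamma$ folds onto the rose with $N$ petals. The rank does not drop, so all the foldings are rank-preserving, and their composition induces $\varphi$. By Proposition \ref{unfolding}(ii), each word $\varphi^{-1}(b_i)$ has length at most $N(2m)^{2N-1}$. Hence $\alpha_N(m)\le N^2(2m)^{2N-1}$.

Put $s_i=\varphi^{-1}(b_i)$ and $R=N(2m)^{2N-2}$. By Proposition \ref{unfolding}(i), the elements $s_i$ and $s_is_j$, for $i\ne j$, have translation length at most $R$ in the Cayley tree. If the axes of $s_i$ and $s_j$ are disjoint, the translation length of $s_is_j$ exceeds twice their distance. So the $R$-neighborhoods of the axes are pairwise intersecting subtrees, and they have a common vertex. Each $s_i$ moves this vertex by at most $3R$. Conjugating by it, we obtain $\beta_N(m)\le3N^2(2m)^{2N-2}$.

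For the lower bounds let $z=b_Nb_1$, so that $M(z)=1$. The norm of the outer class of $\varphi_k^{-1}$ is at least the cyclically reduced length of $\varphi_k^{-1}(z)$. By \eqref{squares} we get $\beta_N(22NK)\ge k^{2N-2}$.

As in \cite{LSV}, a conjugation gains one more degree. Let $\varphi'_k(y)=z^K\varphi_k(y)z^{-K}$, which has norm at most $26NK$. The word $w=z^{-K}b_2z^Kb_2$ has $M(w)=2k$, and
$$\varphi_k^{-1}(w)=(\varphi'_k)^{-1}(b_2)\,\varphi_k^{-1}(b_2).$$
By \eqref{squares}, one of the two factors has length at least $k^{2N-1}$. Thus $\alpha_N(26NK)\ge k^{2N-1}$. Both functions are non-decreasing and $k$ is arbitrary, so the theorem follows.
\end{proof}

The norm is submultiplicative on $\mathrm{Out}(F_N)$, so the limit $\lambda(\Phi)=\lim_j\|\Phi^j\|^{1/j}$ exists and is at most $\|\Phi\|$. Recall that $\Phi$ is \textbf{fully irreducible} if no positive power of it preserves the conjugacy class of a proper non-trivial free factor. In that case $\lambda(\Phi)$ is the usual stretch factor. Indeed, the argument with axes shows that $\|\Phi^j\|$ is comparable to the largest cyclically reduced length of the image of a word of length at most two.

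\begin{mythm}\label{stretch}
Let $N\ge3$. Every $\Phi\in\mathrm{Out}(F_N)$ satisfies $\lambda(\Phi)\le\lambda(\Phi^{-1})^{2N-2}$. No smaller exponent works for all fully irreducible $\Phi$.
\end{mythm}
\begin{proof}
By Theorem \ref{gap} we have $\|\Phi^j\|=O(\|\Phi^{-j}\|^{2N-2})$. Taking $j$-th roots gives the inequality.

Let $\eta$ be the automorphism with $\eta(b_1)=b_Nb_1$ and $\eta(b_i)=b_{i-1}$ for $i\ge2$. It is a cyclic permutation of the basis, followed by the substitution $b_N\mapsto b_Nb_1$. By Lemma \ref{substitution}, it turns each occurrence of $b_1^{\pm2}$ into an occurrence of $(b_Nb_1b_N)^{\pm1}$. Let $\psi_k=\eta\circ\varphi_k^{-1}$, with outer class $\Psi_k$. By \eqref{squares} we have $M(\psi_k(w))\ge k^{2N-2}M(w)$ for all $w$. Iterating this from $w=b_Nb_1$ gives $\lambda(\Psi_k)\ge k^{2N-2}$.

On the other hand, $\psi_k^{-1}$ sends $b_i$ to $h_{i+1}$ for $i<N$, and it sends $b_N$ to $b_1\ol h_2$. So $\lambda(\Psi_k^{-1})\le23NK$. It follows that $\log\lambda(\Psi_k)/\log\lambda(\Psi_k^{-1})$ tends to $2N-2$.

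It remains to check that $\Psi_k$ is fully irreducible for $k\ge2$. Let $A\in\mathrm{GL}_N(\mathbb Z)$ be the abelianization of $\psi_k^{-1}$. Then $b_{i+1}=(A+K)b_i$ for $i<N$, and $Ab_N=b_1-Ab_1$. So $b_1$ is a cyclic vector, and the characteristic polynomial of $A$ is
$$t(t+K)^{N-1}+t-1.$$
On the unit circle we have $|t(t+K)^{N-1}|\ge4>|t-1|$. By Rouch\'e's theorem, one eigenvalue has modulus less than $1$, and all the others have modulus greater than $1$. The same holds for every positive power of $A$.

Suppose that $\Psi_k^{-j}$, with $j\ge1$, preserves a proper non-trivial free factor up to conjugacy. Then $A^j$ preserves a proper non-zero direct summand of $\mathbb Z^N$. Its characteristic polynomial is thus a product of two non-constant monic integer polynomials, both with constant term $\pm1$. One of the two has all its roots outside the unit circle, which is impossible.
\end{proof}

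\end{document}
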